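\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Most Informative Bit by Cauchy--Schwarz:\\
A Short Proof of the Courtade--Kumar Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a uniformly random string \(X\) of \(n\) bits is sent over a
memoryless binary symmetric channel with crossover probability \(p\) and
is received as \(Y\). The Courtade--Kumar inequality states that
\[
 I(f(X);Y)\le 1-h_2(p)
\]
for every Boolean function \(f\), where \(h_2\) is binary entropy. We give
a short, self-contained proof that covers all \(n\), all \(p\), and all
output biases. It follows the induction of Kramer and Saglam but removes
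the two laborious parts of their argument. Their comparison with an
auxiliary unbiased bit is replaced by Jensen's inequality for the
posterior mean of one coordinate. Their three-bit lemma is replaced by a
scalar inequality whose two variables are separated by Cauchy--Schwarz.
Every step can be checked by hand.
\end{abstract}

\section{Introduction}

Let \(X\) consist of \(n\) independent fair bits, and form \(Y\) by
flipping each of them independently with probability \(p\). A single bit
of \(X\) carries \(1-h_2(p)\) bits of information about \(Y\). Courtade
and Kumar~\cite{CK} conjectured that no other bit computed from \(X\)
carries more, that is,
\begin{equation}
 I(f(X);Y)\le 1-h_2(p)
 \label{eq:ck}
\end{equation}
for every Boolean \(f\).

Several proofs of \eqref{eq:ck} appeared in 2026. Much of their length
goes into verifying inequalities in a few real variables. These must hold
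at high noise, where entropy is nearly quadratic, and also at low noise,
where it has a logarithmic singularity.

This paper gives a proof in which that verification takes less than a
page and treats all noise levels together. We use the chain rule, the
inequalities of Jensen and Cauchy--Schwarz, and the power series of
binary entropy. No earlier result on the conjecture is assumed.

\subsection{Related Work}

Samorodnitsky~\cite{Sam} proved \eqref{eq:ck} at high noise, and
Yu~\cite{Yu} proved it for balanced functions at correlations up to
\(0.914\). Complete proofs were posted in September 2026 by Ky and
Tran~\cite{KT}, by Chen et al.~\cite{CGJ}, and by Mahdavifar and
Beirami~\cite{MB}. All three study entropy production along the noise
semigroup. The proof in~\cite{MB}, for example, combines monotone
rearrangement, Fourier estimates, and logarithmic Sobolev inequalities
over three ranges of the noise. Two manuscripts of
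OpenAI~\cite{OA1,OA2} deduce \eqref{eq:ck} from stronger contraction
inequalities.

The simplest earlier proof known to us, and the closest to ours, is that
of Kramer and Saglam~\cite{KS}. The architecture used below is theirs.
They introduced the mean-dependent strengthening \eqref{eq:strong} and
proved it by restricting a coordinate whose correlation with \(f\) is at
most \(1/2\). Their induction step plays an inductive lower bound against
a direct one. Our identity \eqref{eq:restriction} and our estimates
\eqref{eq:gain} and \eqref{eq:tails} appear in their paper, and
\eqref{eq:direct} is a cruder form of their direct bound.

Two further components carry most of the technical work in~\cite{KS}. The
first compares \(f(X)\), conditionally on the other noisy coordinates,
with an auxiliary unbiased bit. It rests on calculus lemmas in an
appendix. The second is a ``three-bit lemma'' in two real variables. It
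is proved coefficient by coefficient, using two monotonicity comparisons
for series tails, uniform moment estimates, and the positivity of a
special function.

We also borrow a device from Chen, Watanabe, and Yu~\cite{CWY}. In their
work on noise stability of order \(1/2\), functions of three bits are
treated separately, so that the restricted coordinate has correlation at
most \(3/8\).

\subsection{Contributions and Organization}

Our first contribution is an induction step with no auxiliary bit. We
work with the posterior mean \(\xi\) of the restricted coordinate and
with the single number \(t=\E\xi^2/\E|\xi|\). Each estimate in the step
then takes a line or two.

Our second contribution is a short proof of the scalar inequality that
closes the step. The quantity to be bounded is an inner product of a
sequence depending only on the channel with a sequence depending only on
\(t\). Cauchy--Schwarz reduces it to two estimates in one variable, and
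the constant \(3/8\) leaves enough room for both to be crude. The price
of that constant is a direct check of two functions, AND on two bits and
majority on three.

Section~\ref{sec:prelim} states the induction hypothesis and selects the
coordinate. Section~\ref{sec:restriction} gives the restriction identity
and states the scalar inequality. Section~\ref{sec:step} contains the
induction step, and Section~\ref{sec:main} deduces
Theorem~\ref{thm:main}. The appendix proves the scalar inequality.

\section{Preliminaries}
\label{sec:prelim}

This section collects the facts about binary entropy that we need,
defines the quantity on which we induct, and shows that a weakly
correlated coordinate is almost always available.

\subsection{Notation}

Bits take values in \(\{-1,1\}\), and information is in nats. The channel
is \(Y_i=X_iN_i\), where the signs \(N_i\) have mean \(\rho=1-2p\) and are
independent of each other and of \(X\). Except in
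Theorem~\ref{thm:main}, we fix \(0<\rho<1\). Write \(r=\rho^2\) and
\(L=\log2\), so that \(0.69<L<0.695\).

A sign with mean \(x\) has entropy \(h(x)=L-\phi(x)\), where
\[
 \phi(x)=\sum_\pm\frac{1\pm x}2\log(1\pm x)=\sum_{k\ge1}c_kx^{2k}
\]
and \(c_k=1/(2k(2k-1))\). The series shows that \(\phi(x)-x^2/2\) is
convex and that, for \(|x|\le1\),
\begin{equation}
 x^2/2\le\phi(x)\le Lx^2,\qquad \phi(\rho x)\le\phi(\rho)x^2.
 \label{eq:quadratic}
\end{equation}
For \(|v|<1\) we also have the usual chi-squared bound
\begin{equation}
 \phi(x)-\phi(v)-\phi'(v)(x-v)\le\frac{(x-v)^2}{1-v^2}.
 \label{eq:chi}
\end{equation}
To see it, write the left side as
\(\sum_\pm\frac{1\pm x}2\log\frac{1\pm x}{1\pm v}\) and use
\(\log u\le u-1\).

\subsection{The Mean-Dependent Bound}

Define
\begin{gather}
 R(x)=r\phi(x)-\phi(\rho x)=\sum_{k\ge2}c_k(r-r^k)x^{2k},
 \label{eq:R}\\
 K=R(1)=rL-\phi(\rho),\qquad \eps=\frac K{1-r}.\notag
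\end{gather}
All coefficients in \eqref{eq:R} are positive. For
\(f:\{-1,1\}^n\to\{-1,1\}\) with mean \(m\), put \(I_f=I(f(X);Y)\). We
shall prove the inequality of Kramer and Saglam,
\begin{equation}
 \Lambda(f):=r\,h(m)-K(1-m^2)-I_f\ge0.
 \label{eq:strong}
\end{equation}
When \(m=0\), it reads \(I_f\le\phi(\rho)\). Permuting or negating input
coordinates does not change \(\Lambda(f)\), so we may assume that every
\(a_i:=\E[f(X)X_i]\) is nonnegative.

\subsection{Weak-Coordinate Reduction}

\begin{lemma}[Weak coordinate]
\label{lem:weak}
If \(n\ge2\), then one of the following holds:
\begin{enumerate}
\item \(a_i\le3/8\) for some \(i\);
\item \(n=2\), \(a_1=1/2\), and \(f\) takes one of its values at exactly
one point;
\item \(n=3\) and \(f\) is the majority function.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(j\le n\) we have \(a_1+\dots+a_j\le\E|X_1+\dots+X_j|\). The right
side equals \(1,\frac32,\frac32\) for \(j=2,3,4\), which gives the first
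alternative when \(n\ge4\).

Let \(n\in\{2,3\}\) and suppose that every \(a_i\) exceeds \(3/8\). Each
\(a_i\) is a multiple of \(1/4\), hence at least \(1/2\). The bound above
is then an equality for \(j=n\). Thus every \(a_i\) equals \(1/2\), and
\(f(x)\) is the sign of \(\sum_ix_i\) whenever this sum is nonzero. For
\(n=3\) this is majority. For \(n=2\), the equality \(a_1=a_2\) gives
\(f(1,-1)=f(-1,1)\), and the second alternative holds.
\end{proof}

\section{Restriction and the Posterior of One Coordinate}
\label{sec:restriction}

We now compute how \(\Lambda\) changes when the first coordinate is
fixed. Let \(n\ge2\) and \(a=a_1\), and let \(f_\pm\) be the restrictions
of \(f\) to \(x_1=\pm1\). Their means are \(m\pm a\). Put
\begin{gather*}
 C=f(X),\qquad Z=(Y_2,\dots,Y_n),\\
 \xi=\E[X_1\mid C,Z],\qquad \xi_0=\E[X_1\mid C]=\E[\xi\mid C].
\end{gather*}

\begin{lemma}[The restriction identity]
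\label{lem:restriction}
With \(\Gamma=\E\phi(\xi)-\E\phi(\xi_0)\ge0\),
\begin{equation}
 \begin{split}
 \Lambda(f)={}&\tfrac12[\Lambda(f_+)+\Lambda(f_-)]\\
 &+(1-r)\Gamma+\E R(\xi)-Ka^2.
 \end{split}
 \label{eq:restriction}
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality gives \(\Gamma\ge0\). The signs \(X_1\) and \(Y_1\)
are uniform and independent of \(Z\), and \(\E[Y_1\mid C,Z]=\rho\xi\).
Hence
\begin{gather*}
 I(C;X_1)=\E\phi(\xi_0),\qquad I(C;X_1\mid Z)=\E\phi(\xi),\\
 I(C;Y_1\mid Z)=\E\phi(\rho\xi).
\end{gather*}
By the chain rule,
\begin{align}
 I_f&=I(C;Z)+\E\phi(\rho\xi),\label{eq:chain}\\
 \tfrac12(I_{f_+}+I_{f_-})&=I(C;Z\mid X_1)=I(C;Z)+\Gamma.\notag
\end{align}
The average of \(h(m\pm a)\) is \(H(C\mid X_1)=h(m)-\E\phi(\xi_0)\), and
the average of \(1-(m\pm a)^2\) is \(1-m^2-a^2\). So \(\Lambda(f)\) minus
the average of \(\Lambda(f_\pm)\) equals
\[
 r\,\E\phi(\xi_0)-Ka^2-\E\phi(\rho\xi)+\Gamma.
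\]
Substituting \(\E\phi(\xi_0)=\E\phi(\xi)-\Gamma\) gives
\eqref{eq:restriction}.
\end{proof}

The terms \((1-r)\Gamma\) and \(\E R(\xi)\) must together cover
\(Ka^2\). They will correspond to the two terms on the left of the next
inequality, which is proved in the appendix.

\begin{lemma}[The scalar inequality]
\label{lem:scalar}
For \(0<t\le1\),
\begin{equation}
 \frac{\phi(\rho)(1-t^2)}{2(1+\eps)}+\frac83\,\frac{R(t)}t\ge K.
 \label{eq:scalar}
\end{equation}
\end{lemma}

\section{The Induction Step}
\label{sec:step}

We treat the alternatives of Lemma~\ref{lem:weak} in turn, keeping the
notation of Section~\ref{sec:restriction}.

\subsection{Functions with a Weak Coordinate}

There are two possibilities. If \(Z\) says little about \(C\), then
\eqref{eq:strong} follows directly. If \(Z\) says much about \(C\), then
\(\Gamma\) is large and the restriction identity applies.

\begin{proposition}[Weak-coordinate step]
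\label{prop:step}
If \(0\le a\le3/8\) and \(\Lambda(f_\pm)\ge0\), then \(\Lambda(f)\ge0\).
\end{proposition}

\begin{proof}
For \(a=0\) this is immediate from \eqref{eq:restriction}. Let \(a>0\),
so that \(f\) is nonconstant, and set
\begin{gather*}
 s=\E[C\mid Z],\qquad V=\E(1-s^2),\qquad w=1-m^2,\\
 M_1=\E|\xi|,\qquad M_2=\E\xi^2.
\end{gather*}

\emph{Moments.}
Given \(Z\), the variable \(\xi\) is a function of the sign \(C\) and has
mean zero. Hence \(\xi=\tau\,(C-s)\) for some function \(\tau\) of \(Z\).
In the same way \(\xi_0=a(C-m)/w\), so \(\E\xi_0^2=a^2/w\).

Both \(|C-s|\) and \((C-s)^2\) have conditional mean \(1-s^2\) given
\(Z\). Thus \(M_1=\E[|\tau|(1-s^2)]\) and \(M_2=\E[\tau^2(1-s^2)]\).
Since \(a=\E[C\xi]\le M_1\), Cauchy--Schwarz gives
\begin{equation}
 0<a^2\le M_1^2\le M_2V.
 \label{eq:moments}
\end{equation}
We may therefore define
\[
 t=\frac{M_2}{M_1}\in(0,1],\qquad \gamma=\frac1V-\frac1w.
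\]
Here \(\gamma\ge0\) because \(w-V=\operatorname{Var}(s)\). By
\eqref{eq:moments},
\[
 a^2/V\le M_2\le t^2V.
\]

\emph{The inductive bound.}
As \(\phi(x)-x^2/2\) is convex,
\begin{equation}
 \Gamma\ge\tfrac12(M_2-a^2/w)\ge\tfrac12a^2\gamma.
 \label{eq:gain}
\end{equation}
The function \(R(x)/x\) is convex on \([0,1]\) by \eqref{eq:R}. Under the
probability measure with density \(|\xi|/M_1\), the mean of \(|\xi|\) is
\(t\). Jensen's inequality thus gives \(\E R(\xi)\ge M_1R(t)/t\), and
\(M_1\ge a\ge\frac83a^2\). Now \eqref{eq:restriction} yields
\begin{equation}
 \frac{\Lambda(f)}{a^2}\ge\frac{(1-r)\gamma}2+\frac83\,\frac{R(t)}t-K.
 \label{eq:inductive}
\end{equation}

\emph{The direct bound.}
By \eqref{eq:chain} and \(h(m)=\E h(s)+I(C;Z)\),
\[
 \Lambda(f)=r\,\E h(s)-(1-r)I(C;Z)-Kw-\E\phi(\rho\xi).
\]
We bound the four terms using \eqref{eq:quadratic} and \eqref{eq:chi}:
\begin{align*}
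 \E h(s)&\ge LV,\\
 I(C;Z)&=\E\phi(s)-\phi(m)\le(w-V)/w=V\gamma,\\
 w&=V(1+w\gamma)\le V(1+\gamma),\\
 \E\phi(\rho\xi)&\le\phi(\rho)M_2\le\phi(\rho)t^2V.
\end{align*}
Since \(rL-K=\phi(\rho)\) and \(1-r+K=(1-r)(1+\eps)\), we get
\begin{equation}
 \frac{\Lambda(f)}V\ge\phi(\rho)(1-t^2)-(1+\eps)(1-r)\gamma.
 \label{eq:direct}
\end{equation}

If \((1-r)\gamma\le\phi(\rho)(1-t^2)/(1+\eps)\), then \(\Lambda(f)\ge0\)
by \eqref{eq:direct}. Otherwise \(\Lambda(f)\ge0\) by
\eqref{eq:inductive} and Lemma~\ref{lem:scalar}.
\end{proof}

\subsection{The Two Exceptional Cases}

\begin{proposition}[AND and majority]
\label{prop:exceptions}
If the second or third alternative of Lemma~\ref{lem:weak} holds and
\(\Lambda(f_\pm)\ge0\), then \(\Lambda(f)\ge0\).
\end{proposition}

\begin{proof}
In the second alternative, one value of \(C\) has probability \(1/4\) and
determines \(X_1\). On that event \(|\xi|=1\). Hence
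\(\E R(\xi)\ge K/4=Ka^2\), and \eqref{eq:restriction} gives the claim.

For majority, \(m=0\) and
\[
 \E[C\mid Y]=\tfrac12\bigl[\rho(Y_1+Y_2+Y_3)-\rho^3Y_1Y_2Y_3\bigr].
\]
Put \(\eta=\rho(1-r)/2\). The absolute value of this posterior mean is
\(\rho+\eta\) with probability \(1/4\) and \(\rho-\eta\) otherwise. By
\eqref{eq:chi} at \(v=\rho\),
\begin{align*}
 I_f&=\tfrac14\phi(\rho+\eta)+\tfrac34\phi(\rho-\eta)\\
 &\le\phi(\rho)-\tfrac12\eta\,[\phi'(\rho)-\rho]\le\phi(\rho),
\end{align*}
because \(\phi'(\rho)\ge\rho\).
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

It remains to run the induction and then remove the mean from
\eqref{eq:strong}.

\begin{theorem}[Main Theorem]
\label{thm:main}
If \(n\ge1\), \(f:\{-1,1\}^n\to\{-1,1\}\), and \(0\le\rho\le1\), then
\[
 I(f(X);Y)\le\phi(\rho).
\]
\end{theorem}

In bits, this is \eqref{eq:ck} for \(p\le1/2\). The case \(p>1/2\)
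follows on replacing \(Y\) by \(-Y\).

\begin{proof}
At \(\rho=0\) the information vanishes, and at \(\rho=1\) it is at most
\(L=\phi(1)\). For \(0<\rho<1\) we prove \eqref{eq:strong} by induction
on \(n\). If \(n=1\), then \(f\) is constant or equals \(\pm x_1\), and
\(\Lambda(f)=0\). If \(n\ge2\), apply Lemma~\ref{lem:weak}, moving the
weak coordinate to the first position when there is one. The induction
hypothesis gives \(\Lambda(f_\pm)\ge0\), so
Proposition~\ref{prop:step} or~\ref{prop:exceptions} gives
\(\Lambda(f)\ge0\).

Finally, \eqref{eq:strong} can be written as
\[
 I_f\le\phi(\rho)-r\phi(m)+Km^2.
\]
By \eqref{eq:quadratic}, \(K\le r(L-\frac12)\le r/2\) and
\(\phi(m)\ge m^2/2\). Therefore \(I_f\le\phi(\rho)\).
\end{proof}

\section{Conclusion}

The induction of Kramer and Saglam can be closed using only the first two
absolute moments of one posterior mean. Once AND and majority are set
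aside, the scalar inequality that remains has enough slack to be proved
by Cauchy--Schwarz, at all noise levels simultaneously.

\section*{Generative AI Disclosure}

This manuscript, including its proofs, was produced by a generative AI
system. It has not been checked in a proof assistant.

\appendices
\section{Proof of the Scalar Inequality}

This appendix proves Lemma~\ref{lem:scalar}. By \eqref{eq:R},
\begin{equation}
 K-\frac{R(t)}t=\sum_{k\ge2}c_k(r-r^k)(1-t^{2k-1}).
 \label{eq:inner}
\end{equation}
We bound the two squared norms
\[
 D(t)=\sum_{k\ge2}c_k(1-t^{2k-1})^2,\qquad
 G=\sum_{k\ge2}c_k(r-r^k)^2
\]
and then apply Cauchy--Schwarz. Throughout, \(\delta=1-t^2\). All
decimals are exact.

\subsection{The Posterior Factor}

\begin{lemma}[Posterior factor]
\label{lem:D}
For \(0<t\le1\), we have \(D(t)\le\frac12\delta(L-0.26\,\delta)\).
\end{lemma}

\begin{proof}
Let \(0<t<1\), \(z=t^2\), and
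\[
 g(x)=\sum_{k\ge2}\frac{x^{k-2}}k=\int_0^1\frac{v\,dv}{1-xv}.
\]
The series gives \(g(z)+g(-z)=1+z^2g(z^2)\). Differentiating \(D\) term
by term, we obtain
\begin{align*}
 -D'(t)/t&=t\,g(z)-z^2g(z^2)\\
 &=1-g(-z)-(1-t)g(z).
\end{align*}
The integral gives \(g(-1)=1-L\). Since \(1+zv\le1+t\), it also gives
\begin{align*}
 g(-z)-g(-1)&=\int_0^1\frac{\delta\,v^2\,dv}{(1+v)(1+zv)}\\
 &\ge(1-t)\bigl(L-\tfrac12\bigr).
\end{align*}
Keeping three terms of the series for \(g(z)\), we find
\[
 -D'(t)/t\le L-(1-t)\bigl(L+t^2/3+t^4/4\bigr).
\]
The last factor exceeds \(0.52(1+t)\). Indeed, by \(L>0.69\) and
\(t^4\ge0.6t^2-0.09\), the difference is at least
\(0.48t^2-0.52t+0.1475\), which has negative discriminant. Hence
\(-D'(t)\le t(L-0.52\,\delta)\). Integrate from \(t\) to \(1\), using
that \(D\) is continuous with \(D(1)=0\).
\end{proof}

\subsection{The Channel Factor}

\begin{lemma}[Channel factor]
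\label{lem:G}
We have \(2\phi(\rho)\le r(1+\eps)\) and \((1+\eps)G\le rK\).
\end{lemma}

\begin{proof}
Dividing the series for \(K\) by \(1-r\) gives
\(\eps=\sum_{i\ge1}b_ir^i\), where \(b_i=\sum_{k>i}c_k\). Summing
\[
 \frac1{4k-2}-\frac1{4k+2}\le c_k\le\frac1{4k-3}-\frac1{4k+1}
\]
over \(k>i\) yields
\begin{equation}
 \frac1{4i+2}\le b_i\le\frac1{4i+1}.
 \label{eq:tails}
\end{equation}
In particular \(b_i\ge2c_{i+1}\), so the first claim holds term by term
in \(r\).

Lemma~\ref{lem:D} gives \(G\le r^2D(\rho)\le\frac L2r^2(1-r)\). Moreover,
\[
 rK-G=\sum_{k\ge2}c_kr^k(r-r^k)=r^2(1-r)\sum_{i\ge1}d_ir^i,
\]
where \(d_i\) is the sum of \(c_k\) over the \(\lceil i/2\rceil\) indices
\(k\) with \(k-1\le i\le2k-3\). The second claim is
\(\eps G\le rK-G\), so it follows from
\[
 \sum_{i\ge1}d_ir^i\ge\frac L2\sum_{i\ge1}b_ir^i.
\]
For \(i\ge3\), the bounds \(d_i\ge\frac i2c_{i+1}\) and \eqref{eq:tails}
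give
\[
 \frac{d_i}{b_i}\ge\frac14\cdot\frac i{i+1}\cdot\frac{4i+1}{2i+1}
 \ge\frac{39}{112}>\frac L2.
\]
The first two terms are handled together:
\[
 d_1+d_2r=\tfrac1{12}+\tfrac r{30}
 \ge\tfrac7{20}\bigl(\tfrac15+\tfrac r9\bigr)
 \ge\tfrac L2(b_1+b_2r).\qedhere
\]
\end{proof}

\subsection{Combining the Two Factors}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put
\[
 A=\frac{\phi(\rho)\,\delta}{2(1+\eps)K},\qquad
 P=\frac{R(t)}{tK},\qquad \zeta=\frac K{\phi(\rho)}.
\]
We must show that \(A+\frac83P\ge1\), and we may assume \(A\le1\). Note
that \(1+\zeta=rL/\phi(\rho)\le2L\), so \(0<\zeta<0.4\). The first claim
of Lemma~\ref{lem:G} gives \(r\delta\ge4KA\). Applying Cauchy--Schwarz
to \eqref{eq:inner}, and then Lemmas~\ref{lem:D} and~\ref{lem:G}, we get
\begin{align*}
 (1-P)^2\le\frac{G\,D(t)}{K^2}
 &\le A\,\frac{rL-0.26\,r\delta}{\phi(\rho)}\\
 &\le A\,(1+\zeta-1.04\,\zeta A).
\end{align*}
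The expression \((5+3A)^2-64A(1+\zeta-1.04\,\zeta A)\) is affine in
\(\zeta\). Its values at \(\zeta=0\) and \(\zeta=0.4\) are
\[
 (1-A)(25-9A)\quad\text{and}\quad(5-5.96A)^2+(0.32A)^2,
\]
and both are nonnegative. Thus \(1-P\le(5+3A)/8\), which is
\(A+\frac83P\ge1\).
\end{proof}

\begin{thebibliography}{10}

\bibitem{CK}
T.~A. Courtade and G.~R. Kumar, ``Which Boolean functions maximize mutual
information on noisy inputs?'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
no.~8, pp.~4515--4525, 2014.

\bibitem{Sam}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE
Trans. Inf. Theory}, vol.~62, no.~10, pp.~5446--5464, 2016.

\bibitem{Yu}
L.~Yu, ``Local optimality of dictator functions with applications to
Courtade--Kumar and Li--M\'edard conjectures,'' arXiv:2410.10147.

\bibitem{KT}
V.~K. Ky and T.~Tran, ``Dictators are most informative,''
arXiv:2609.24184, 2026.

\bibitem{CGJ}
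Z.~Chen, A.~Gohari, A.~Javanmard, H.~Lin, V.~Mirrokni, C.~Nair, and
D.~P. Woodruff, ``A proof of the most informative Boolean function
conjecture,'' arXiv:2609.24931, 2026.

\bibitem{MB}
H.~Mahdavifar and A.~Beirami, ``The most informative bit and beyond: A
proof of the Courtade--Kumar conjecture and multibit extensions,''
arXiv:2609.26444, 2026.

\bibitem{OA1}
OpenAI, ``Sharp binary-information contraction on the discrete cube,''
preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OA2}
OpenAI, ``Hellinger contraction with arbitrary Boolean output bias,''
preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{KS}
D.~Kramer and M.~Saglam, ``On the most informative Boolean function under
noise,'' arXiv:2611.05430, 2026.

\bibitem{CWY}
J.~Chen, S.~Watanabe, and L.~Yu, ``Symmetric noise stability on the
hypercube: Order \(1/2\),'' arXiv:2612.13118, 2026.

\end{thebibliography}

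\end{document}
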